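\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\J{\mathcal{J}}
\def\M{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\Si{\Sigma}
\def\ve{\varepsilon}
\def\ze{\zeta}
\def\dbar{\bar\partial}
\def\ov{\overline}
\def\lra{\longrightarrow}
\def\pf{\noindent{\it Proof: }}

\begin{document}

\title{A Brill--Noether Theorem for Pseudoholomorphic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the degrees in which a general Riemann surface of genus $g$
occurs as a simple pseudoholomorphic plane curve. It occurs in degree $d$ for
every tame almost complex structure if and only if $3d\ge 2g+6$.
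The existence statement extends to every almost complex manifold that contains
a simple very free sphere.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and Results}

Let $\Si$ be a compact connected Riemann surface of genus $g$, and let $d\ge1$
and $n\ge2$ be integers. We write $\J_n$ for the space of almost complex
structures on $\P^n$ tamed by the Fubini--Study form, with the
$C^\infty$-topology, and $J_0$ for the standard structure. For $J\in\J_n$, put
$$\M_{\Si,d}(J)=\big\{u:\Si\lra\P^n:\ u\text{ is simple and $J$-holomorphic},\
\deg u=d\big\}.$$
The complex structure of $\Si$ is fixed throughout. If $n=2$ and $\Si$ is
general of genus $g\ge2$, classical Brill--Noether theory \cite{ACGH,GH,EH}
says that $\M_{\Si,d}(J_0)$ is nonempty exactly when the number
$$\rho(g,n,d)=(n+1)d-ng-n(n+1)$$
is nonnegative. The Brill--Noether problem for pseudoholomorphic curves asks
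when $\M_{\Si,d}(J)$ is nonempty for other $J$.\\

\noindent
The existence theorems of \cite{Gr} produce $J$-holomorphic plane curves of all
degrees, and \cite{Mi} constructs curves of positive genus by gluing lines. In
both cases the complex structure of the domain is an output of the construction.
The invariants of \cite{RT} do prescribe this structure, but they count
solutions of a perturbed equation. As the computations in \cite{I,Z1,Z2} show,
they can be nonzero when there are no simple maps at all. In \cite{CD}, these
invariants are shown to count simple maps to positive symplectic manifolds of
dimension at least six, provided $J$ and $\Si$ are generic and the degree is
sufficiently large. The Runge theorem of \cite{Go} yields $J$-holomorphic maps
from any given $\Si$, with no control on the degree. Brill--Noether theorems for
other targets, such as \cite{CL}, concern integrable structures. We know of no
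earlier sharp degree bound for non-integrable $J$. Our first result gives one.

\begin{thm}\label{plane_thm}
Let $\Si$ be a general Riemann surface of genus $g\ge2$, and let $n=2$.\\
(1) If $3d\ge2g+6$, then $\M_{\Si,d}(J)$ contains a nodal immersion for every
$J\in\J_2$.\\
(2) If $3d<2g+6$, then $\M_{\Si,d}(J)$ is empty for all $J$ in a neighborhood
of $J_0$.\\
(3) The set of $J\in\J_2$ with $\M_{\Si,d}(J)\neq\emptyset$ has nonempty
interior if $3d\ge2g-2$ and $(d-1)(d-2)\ge2g$. Otherwise it is meager.
\end{thm}

\begin{center}
\begin{tabular}{||l|c|c|c|c|c|c||}
\hline\hline
$g$&3&5&7&10&20&30\\ \hline
least $d$ occurring for every $J$&4&6&7&9&16&22\\ \hline
least $d$ occurring for an open set of $J$&4&5&6&6&13&20\\
\hline\hline
\end{tabular}
\end{center}

\noindent
Here {\it general} refers to a dense Zariski open subset of the moduli space of
curves, which does not depend on $J$.\\

\noindent
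Part (1) comes from a statement that requires neither compactness nor a
symplectic form. A holomorphic map $F:\Si\lra\P^n$ is {\it unobstructed} if
$H^1(\Si;F^*T\P^n)=0$. A $J$-holomorphic sphere is {\it very free} if it is
regular and its first-order deformations realize all 1-jets at a point; see
Definition~\ref{free_dfn}.

\begin{thm}\label{main_thm}
Suppose $(X,J)$ is an almost complex manifold of real dimension $2n\ge4$ that
contains a simple very free sphere $w$. If $\Si$ admits a simple unobstructed
holomorphic immersion into $\P^n$ of degree $d$, then $\Si$ admits a simple
$J$-holomorphic map to $X$ in the homology class $d[w]$. This map can be taken
to be an immersion if $w$ is one. The hypothesis on $\Si$ holds if\\
(a) $\Si$ is general of genus $g\ge2$ and $\rho(g,n,d)\ge0$, or\\
(b) $\Si$ is arbitrary and $d\ge g+2$.
\end{thm}

\begin{crl}\label{Pn_crl}
There is an open dense subset $\J_n^*\subset\J_n$, with $\J_2^*=\J_2$, such that
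$\M_{\Si,d}(J)$ contains an immersion whenever $J\in\J_n^*$ and (a) or (b)
holds. If $n\ge3$, then for each such $\Si$ and $d$ it contains an embedding for
a residual set of $J$.
\end{crl}

\noindent
Thus every Riemann surface of genus $g$ is the normalization of a
$J$-holomorphic plane curve of degree $g+2$, for every tame $J$. This degree
cannot be lowered, as hyperelliptic surfaces and $J=J_0$ show. In any dimension,
the index of the problem is $2\rho(g,n,d)+2n(n+2)$. Hence, for generic $J$, the
lower bound on $d$ in (a) is within $n+1$ of the best possible one. For $n\ge3$,
we do not determine the exact threshold, and we do not know whether $\J_n^*$ can
be replaced by $\J_n$.

\subsection{Summary}

We construct curves near the stable map that sends $\Si$ to a point $p\in X$ and
has $d$ spheres attached at $x_1,\ldots,x_d\in\Si$. Smoothing such a map is
obstructed. The leading term of the obstruction is
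\begin{equation}\label{lead_e}
\sum_{i=1}^d b_i\otimes s_{x_i}\in T_pX\otimes H^0(\Si;K_\Si)^*,
\end{equation}
where $b_i$ is the derivative of the $i$-th sphere at its node and $s_x$ is the
evaluation of holomorphic one-forms at $x$. For K\"ahler targets, this term is
found in \cite{I,Z1,Z2}, by the obstruction-bundle method of \cite{T}, and is
used there to compute the contribution of constant maps. Its vanishing appears
as a necessary condition for smoothing in \cite{DW,ES,RS2}. Sufficient conditions
in the algebraic setting are given in \cite{RS1}.\\

\noindent
The expression (\ref{lead_e}) depends on $J$ only through $J|_p$. It vanishes
precisely when the $b_i$ are the residues of a meromorphic map $f:\Si\lra\C^n$.
In Subsection~\ref{obs_subs}, we show that such a zero is transverse if $f$ is
unobstructed as a map to $\P^n$. Varying the points $x_i$ is essential for this.
With the points held fixed, transversality requires $d\ge g$, which misses the
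Brill--Noether bound. A linear change of $f$ makes all its residues nearly
parallel, so the deformations of one very free sphere supply all $d$ bubbles.\\

\noindent
Section~\ref{glue_sect} turns a transverse zero into a $J$-holomorphic map and
describes its singularities. The main theorems are deduced in
Section~\ref{proof_sect}. For the non-existence statement, we show that the
divisors cut on a curve by the $J$-holomorphic lines are uniformly close to being
linearly equivalent if $J$ is close to $J_0$. Since a line passes through any two
points, this forces $\Si$ to carry a $g^2_d$.

\section{The Analytic Setting}

\subsection{Review of Notation}\label{not_subs}

Let $(X,J)$ be a smooth almost complex manifold of real dimension $2n$. We call
$z$ an {\it injective point} of a map $u$ if $du|_z$ is injective and
$u^{-1}(u(z))=\{z\}$. A $J$-holomorphic map $u:\Si\lra X$ is simple if and only
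if it has an injective point. Its injective points then form an open dense set
\cite[Section 2.5]{MS}. An immersion is {\it nodal} if its only multiple points
are transverse double points.\\

\noindent
For a torsion-free connection $\nabla$, the linearization of $\dbar_J$ at $u$ is
\begin{equation}\label{D_e}
D_u\xi=\tfrac12\big(\nabla\xi+J\nabla\xi\circ j+(\nabla_\xi J)\circ du\circ j\big).
\end{equation}
Its real index is $2\langle c_1(X),[u]\rangle+2n(1-g)$, and $u$ is {\it regular}
if $D_u$ is onto. If $u$ is an immersion, $D_u$ restricts to the usual
$\dbar$-operator on $du(T\Si)$ and induces a real Cauchy--Riemann operator on the
normal bundle.\\

\noindent
Given $p\in X$, we identify a small neighborhood of $p$ with the unit ball
$B\subset\C^n$ so that $p=0$ and $J|_p=\mathrm{i}$. There is a smooth
matrix-valued function $A$ on $\ov B$ with $A(0)=0$ and the following property.
For maps $u$ into $B$, the form $\dbar_Ju$ differs from
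$$\cP u=\dbar u-A(u)\ov{\partial u}$$
by an invertible linear factor depending smoothly on $u$. For $\C^n$-valued maps
on a region $\Omega$ with a metric, put
$$\|V\|_\Omega=\sup_\Omega|V|+\|dV\|_{L^4(\Omega)},\qquad
E(V,\phi)=A(V+\phi)\ov{\partial(V+\phi)}-A(V)\ov{\partial V}.$$
Suppose $V$ and $V+\phi$ take values in $B$ and $\|V\|_\Omega$ is bounded. Since
$A(0)=0$, the mean value theorem gives
\begin{equation}\label{E_e}\begin{split}
\|E(V,\phi)\|_{L^4}&\le C\big(\|V\|_\Omega+\|\phi\|_\Omega\big)\|\phi\|_\Omega,\\
\|\dot E\|_{L^4}&\le C\big(\|V\|_\Omega+\|\phi\|_\Omega\big)\|\dot\phi\|_\Omega
+C\|\phi\|_\Omega\|\dot V\|_\Omega,
\end{split}\end{equation}
where $\dot E$ is the derivative of $E$ in the direction $(\dot V,\dot\phi)$.
The constant does not depend on $\Omega$.\\

\noindent
We also use the following standard fact. If $J_k\lra J$ smoothly and
$J_k$-holomorphic maps converge locally uniformly, then they converge smoothly on
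compact sets. Indeed, in a chart where $A$ is small, the Calder\'on--Zygmund
inequality gives interior $W^{1,4}$-bounds, and \cite[Theorem B.4.2]{MS} applies.

\subsection{Spaces of Rational Maps}

Let $S^2=\C\cup\{\infty\}$, with coordinate $\ze$, and let
$\Delta_r=\{|\ze|\le r\}$. A prime denotes the (covariant) derivative along the
real axis.

\begin{dfn}\label{free_dfn}
A $J$-holomorphic map $w:S^2\lra X$ is \underline{very free} if it is regular and
the map $\ker D_w\lra T_{w(0)}X\oplus T_{w(0)}X$, $\xi\mapsto(\xi(0),\xi'(0))$,
is onto.
\end{dfn}

\noindent
If $J$ is integrable, this means that $w^*TX$ is ample. The condition is open in
$w$, in $J$, and in the choice of the point $0\in S^2$. In particular, a simple
very free sphere can be reparametrized so that $0$ is an injective point.

\begin{lmm}\label{W_lmm}
Let $w$ be very free, with $w(0)=p$ and $w'(0)=a$, and let $r>0$ be small. There
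is a smooth map $(b,\eta)\mapsto W(b,\eta)\in W^{1,4}(S^2;X)$, defined for $b$
near $a$ and for small $\eta\in L^4(\Delta_r;\Lambda^{0,1}\otimes\C^n)$, such
that $W(a,0)=w$ and\\
(1) $W=W(b,\eta)$ maps $0$ to $p$ and $\Delta_r$ into $\frac12B$;\\
(2) $\cP W=\eta$ on $\Delta_r$, and $W$ is $J$-holomorphic elsewhere;\\
(3) the spheres $w_b=W(b,0)$ form a smooth family, and $w_b'(0)=b$.
\end{lmm}

\pf Condition (2) is the vanishing of a smooth section of a Banach bundle over
the space of pairs $(W,\eta)$ with $W(0)=p$. Its derivative in $W$ at $(w,0)$ is
the restriction of $D_w$ to the fields vanishing at $0$. This restriction is onto
by Definition~\ref{free_dfn}; let $K$ be its kernel. The Implicit Function Theorem
parametrizes the solutions near $(w,0)$ by small pairs $(k,\eta)$ with $k\in K$.
The map $k\mapsto k'(0)$ is an isomorphism from some subspace of $K$ onto $\C^n$.
On this subspace, the derivative at $0$ of the solution with $\eta=0$ is a local
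coordinate, which we call $b$.

\begin{lmm}\label{dim4_lmm}
If $n=2$, every immersed $J$-holomorphic sphere $w$ with
$\langle c_1(X),[w]\rangle\ge3$ is very free.
\end{lmm}

\pf Let $D$ be a real Cauchy--Riemann operator on a line bundle of degree $k\ge1$
over $S^2$. By \cite{HLS}, $D$ is onto, with kernel of real dimension $2k+2$.
Each nonzero element of the kernel has $k$ zeros, counted with positive
multiplicities, and has the form $c\ze^m+o(|\ze|^m)$ near $0$.

Let $K_m\subset\ker D$ be the subspace of elements vanishing to order at least
$m$ at $0$. Then $K_{k+1}=0$ and $\dim K_m/K_{m+1}\le2$, so equality holds for all
$m\le k$. The cases $m=0,1$ show that $\xi\mapsto(D\xi,\xi(0),\xi'(0))$ is onto.
This applies to the tangent bundle and to the normal bundle of $w$, and therefore
to their extension $w^*TX$.

\begin{lmm}\label{reg_lmm}
Let $J\in\J_n$, and let $u:\Si\lra\P^n$ be a simple $J$-holomorphic immersion.
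Suppose that either\\
(a) $g\ge2$ and the index of $D_u$ is nonnegative, or\\
(b) $\Si=S^2$ and $u$ has degree one.\\
Then $J$ is a limit of structures that agree with $J$ along $u(\Si)$ and for which
$u$ is regular in case (a) and very free in case (b).
\end{lmm}

\pf We use the usual method of reducing the kernel by zeroth-order perturbations;
compare \cite{W}.\\
(1) Let $\mathcal D=D_u$ in case (a), and let
$\mathcal D\xi=(D_u\xi,\xi(0),\xi'(0))$ in case (b), acting on $W^{2,4}$-fields.
We must make $\mathcal D$ onto. The elements of $\ker\mathcal D$ that are
everywhere tangent to $u$ come from holomorphic vector fields on $\Si$. They form
a space of dimension $0$ in case (a) and $2$ in case (b), where the index is also
$2$. Thus, if $\mathcal D$ is not onto, some $\xi\in\ker\mathcal D$ has a nonzero
normal component. The zeros of this component are isolated.\\
(2) Choose a small disk $U$ of injective points, with $0\notin U$ in case (b).
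Take a nonzero functional annihilating the image of $\mathcal D$, and let $\tau$
be its component on forms. Away from $0$, $\tau$ is a smooth solution of the
adjoint equation. We claim that $\tau$ does not vanish on any open subset of $U$.
In case (a), this is unique continuation. In case (b), $\tau$ would otherwise be
a functional on $W^{1,4}$ supported at $0$, and so an evaluation at $0$. Since
$(D_u\xi)(0)$, $\xi(0)$, and $\xi'(0)$ can be prescribed independently, the whole
functional would vanish.\\
(3) Consequently there is a real-linear bundle map $Q$, supported in $U$ and
vanishing on $du(T\Si)$, with $\langle Q\xi,\tau\rangle\ne0$. Choose an
endomorphism field $Y$ on $\P^n$, vanishing along $u(\Si)$, with
$\frac12[\nabla_vY,J]\circ du\circ j=Qv$ for all $v\in u^*T\P^n$. This is possible
because $u$ is an embedding on $U$ and every $J$-antilinear endomorphism is a
commutator with $J$. By (\ref{D_e}), replacing $J$ with $e^{sY}Je^{-sY}$ replaces
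$D_u$ with $D_u+sQ$. For small $s\ne0$, the dimension of $\ker\mathcal D$ drops.
Finitely many such steps complete the proof.

\begin{crl}\label{dense_crl}
The set $\J_n^*$ of $J\in\J_n$ that admit an immersed very free sphere of degree
one is open and dense. Furthermore, $\J_2^*=\J_2$.
\end{crl}

\pf Openness follows from the Implicit Function Theorem. Every $J\in\J_n$ admits
spheres of degree one, and these are embedded if $n=2$; see \cite{Gr}. The last
claim thus follows from Lemma~\ref{dim4_lmm}. For $n\ge3$ and generic $J$, the
immersions are dense among the simple spheres \cite{OZ}. Density now follows from
Lemma~\ref{reg_lmm}.

\subsection{The Obstruction Map}\label{obs_subs}

Let $F:\Si\lra\P^n$ be a holomorphic map of degree $d$ that is transverse to the
hyperplane at infinity. It is then given by a meromorphic map $f:\Si\lra\C^n$ with
simple poles $p_1,\ldots,p_d$. Choose disjoint coordinate disks
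$U_i=\{|z_i|<3\}$ centered at the poles, and write $f=a_i/z_i+O(1)$ on $U_i$.
For $t=(b_i,x_i)_{i\le d}$ with $b_i\in\C^n$ and $|x_i|<\frac12$, define
$$\Theta(t)\in\mathrm{Hom}\big(H^0(\Si;K_\Si),\C^n\big),\qquad
\Theta(t)\omega=\sum_{i=1}^d b_i\,\frac{\omega}{dz_i}(x_i).$$
This is the expression (\ref{lead_e}). Put $t_0=(a_i,0)_{i\le d}$.

\begin{lmm}\label{petri_lmm}
We have $\Theta(t_0)=0$. If $F$ is unobstructed, then $\Theta$ is a submersion at
$t_0$.
\end{lmm}

\pf The first claim is the Residue Theorem for $f\omega$. Let
$P=p_1+\ldots+p_d$. By the Euler sequence and Serre duality, $F$ is unobstructed
if and only if the map
$$H^0\big(\Si;K_\Si(-P)\big)^{n+1}\lra H^0(\Si;K_\Si),\qquad
(\omega_0,\ldots,\omega_n)\mapsto\omega_0+\sum_{\alpha=1}^nf_\alpha\omega_\alpha,$$
is injective.

Suppose $(\omega_1,\ldots,\omega_n)\in H^0(\Si;K_\Si)^n$ annihilates the image of
$d\Theta|_{t_0}$. Varying $b_i$ shows that every $\omega_\alpha$ vanishes at $p_i$.
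Varying $x_i$ shows that $\sum_\alpha a_{i\alpha}\,\omega_\alpha/dz_i$ vanishes to
second order at $p_i$. Hence $\omega_0=-\sum f_\alpha\omega_\alpha$ is holomorphic
and vanishes on $P$. Injectivity implies that all the $\omega_\alpha$ are zero.

\section{Curves near a Constant Map}\label{glue_sect}

\subsection{Construction of the Maps}

We keep the notation of Subsection~\ref{obs_subs} and identify $T_pX$ with $\C^n$
as in Subsection~\ref{not_subs}. Given $t$ and $\ve>0$, we use on $U_i$ the
coordinates
$$y_i=z_i-x_i\qquad\text{and}\qquad\ze_i=\ve/y_i.$$

\begin{prp}\label{glue_prp}
Suppose $F$ is unobstructed and $w_1,\ldots,w_d$ are very free spheres with
$w_i(0)=p$ and $w_i'(0)=a_i$. There exist $C,r>0$ and $c\in\C^n$ with the
following property. For every small $\ve>0$, there are a parameter
$t=t_\ve=(b_i,x_i)_{i\le d}$ and a $J$-holomorphic map $u_\ve:\Si\lra X$ in the
class $\sum[w_i]$ such that, as $\ve\lra0$, $t_\ve\lra t_0$ and\\
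(a) $\ve^{-1}u_\ve\lra f+c$ locally uniformly on $\Si-\{p_1,\ldots,p_d\}$;\\
(b) as a function of $\ze_i$, $u_\ve\lra w_i$ locally uniformly on $S^2-\{0\}$;\\
(c) $|u_\ve-b_i\ze_i|\le C|\ze_i|\big(|\ze_i|+|y_i|\big)$ wherever $|\ze_i|\le r$
and $|y_i|\le\frac12$.
\end{prp}

\pf Following the approach to gluing in \cite{HT}, we split the equation into a
coupled system with one equation for each component. The constants $C$ below do
not depend on $\ve$ or on $t$, which stays near $t_0$.\\

\noindent
(1) Fix $r$ so that Lemma~\ref{W_lmm} applies to every $w_i$. Choose smooth cutoff
functions $\beta_i$ and $\chi$ with values in $[0,1]$. We take $\beta_i=1$ on
$|z_i|\le1$, $\beta_i=0$ outside of $|z_i|\le2$, $\chi=1$ on $\Delta_{r/2}$, and
$\chi=0$ outside of $\Delta_r$. Put
$$R_i=\{1\le|z_i|\le2\},\qquad N_i=\{\sqrt\ve\le|\ze_i|\le r\},\qquad
\Si^-=\Si-\bigcup_i\{|y_i|\le\sqrt\ve\}.$$
The unknowns are $\psi\in W^{1,4}(\Si;\C^n)$ and $L^4$-forms $\eta_i$ on $\Delta_r$
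that vanish outside of $N_i$. Let $W_i=W(b_i,\eta_i)$ be the map that
Lemma~\ref{W_lmm} provides for $w_i$, viewed as a function of $\ze_i$. Define
$$V=\sum_i\beta_iW_i,\qquad\phi_i=\ve\chi(\ze_i)\psi,\qquad
u=\begin{cases}
V+\ve\psi&\text{on }\Si^-;\\
W_i+\phi_i&\text{on }N_i;\\
W_i&\text{on }\{|\ze_i|\ge r\}.
\end{cases}$$
The three formulas fit together to give a $W^{1,4}$-map on $\Si$. With $1_\Omega$
denoting a characteristic function, set
\begin{align*}
\tilde\eta_i&=1_{N_i}\big(E(W_i,\phi_i)-\ve\psi\,\dbar\chi\big),\\
\theta&=\ve^{-1}\Big(1_{\Si^-}E(V,\ve\psi)+\sum_i\big(H_i-W_i\,\dbar\beta_i\big)\Big),
\end{align*}
where
$$H_i=A(\beta_iW_i)\ov{\partial(\beta_iW_i)}-\beta_iA(W_i)\ov{\partial W_i}.$$
The form $H_i$ is supported in $R_i$, and $\theta$ vanishes outside of $\Si^-$.
Since $\cP W_i=\eta_i$,
$$\cP u=\ve(\dbar\psi-\theta)\ \text{ on }\Si^-,\qquad
\cP u=\eta_i-\tilde\eta_i+\ve\chi\,\dbar\psi\ \text{ on }N_i.$$
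It follows that $u$ is $J$-holomorphic, and hence smooth, provided
\begin{equation}\label{system_e}
\eta_i=\tilde\eta_i\quad\text{for all }i\qquad\text{and}\qquad\dbar\psi=\theta.
\end{equation}

\noindent
(2) For an $L^4$-form $\gamma$ of type $(0,1)$ on $\Si$, let
$$(\Pi\gamma)\omega=\frac1{2\pi\mathrm i}\int_\Si\gamma\wedge\omega,
\qquad\omega\in H^0(\Si;K_\Si).$$
Fix a bounded linear operator $G$ from such forms to $W^{1,4}(\Si;\C^n)$ with
$\dbar G\gamma=\gamma$ whenever $\Pi\gamma=0$. By Stokes' Theorem,
\begin{equation}\label{theta_e}
\Pi\theta_t=\Theta(t),\qquad\text{where}\quad
\theta_t=-\sum_i\frac{b_i}{y_i}\,\dbar\beta_i.
\end{equation}
We use the flat metric on $\Delta_r$ and a metric on $\Si$ that equals $|dz_i|^2$
on each $U_i$. Let $M=1+\sup_t\|G\theta_t\|_\Si$, and let $\mathcal B$ be the set
of $(\eta,\psi)$ with $\|\eta_i\|_{L^4}\le\ve^{3/4}$ and $\|\psi\|_\Si\le M$. We
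give $\mathcal B$ the metric of the norm
$$\max\big(\ve^{-3/4}\|\eta_1\|_{L^4},\ldots,\ve^{-3/4}\|\eta_d\|_{L^4},
\|\psi\|_\Si\big).$$
A dot will denote the derivative in the direction of a unit vector for this norm.
We claim that on $\mathcal B$
\begin{equation}\label{est_e}
\|\tilde\eta_i\|_{L^4}+\|\dot{\tilde\eta}_i\|_{L^4}\le C\ve,\qquad
\|\theta-\theta_t\|_{L^4}+\|\dot\theta\|_{L^4}\le C\ve^{1/4}.
\end{equation}

\noindent
(3) The $L^4$-norms of a one-form $\gamma$ in the two metrics are related by
$$\int|\gamma|_{y}^4\,dA_y=\int|\gamma|_{\ze}^4\,\frac{\ve^2}{|y|^4}\,dA_\ze.$$
Thus the $\ze$-norm is at most the $y$-norm on $N_i$, and the $y$-norm is at most
the $\ze$-norm on $U_i\cap\Si^-$. On $R_i$, the $y$-norm is at most $2\sqrt\ve$
times the $\ze$-norm. In the $\ze$-metric we therefore have
$$\|W_i\|_{N_i}+\|\dot W_i\|_{N_i}\le C,\qquad
\|\phi_i\|_{N_i}+\|\dot\phi_i\|_{N_i}\le C\ve.$$
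Together with (\ref{E_e}), this gives the first bound in (\ref{est_e}).

Let $\xi$ stand for either $W_i-w_{b_i}$ or $\dot W_i$. By Lemma~\ref{W_lmm},
$\xi(0)=0$ and $\|\xi\|_{\Delta_r}\le C\ve^{3/4}$. Morrey's inequality then gives
$|\xi(\ze)|\le C\ve^{3/4}|\ze|^{1/2}$. Hence, in the metric of $\Si$,
\begin{equation}\label{xi_e}
\|\xi\|_{U_i\cap\Si^-}\le C\ve^{3/4},\qquad\|\xi\|_{R_i}\le C\ve^{5/4}.
\end{equation}
The smooth maps $w_{b_i}$ satisfy $|w_{b_i}|\le C\ve/|y_i|$ and
$|dw_{b_i}|\le C\ve/|y_i|^2$ on $U_i\cap\Si^-$, and they equal
$b_i\ze_i+O(|\ze_i|^2)$. Therefore
\begin{equation}\label{w_e}
\|w_{b_i}\|_{U_i\cap\Si^-}\le C\ve^{1/4},\qquad
\|w_{b_i}-\ve b_i/y_i\|_{R_i}\le C\ve^2.
\end{equation}
We can now treat the three terms of $\theta$.
\begin{itemize}
\item By (\ref{xi_e}) and (\ref{w_e}), $\|V\|_{\Si^-}\le C\ve^{1/4}$ and
$\|\dot V\|_{\Si^-}\le C\ve^{3/4}$. By (\ref{E_e}), the $L^4$-norms of
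$E(V,\ve\psi)$ and of its derivative are at most $C\ve^{5/4}$.
\item Since $A(0)=0$, the $L^4$-norms of $H_i$ and $\dot H_i$ are at most
$C\|W_i\|_{R_i}\big(\|W_i\|_{R_i}+\|\dot W_i\|_{R_i}\big)\le C\ve^2$.
\item On $R_i$, both $W_i-\ve b_i/y_i$ and $\dot W_i$ are bounded by $C\ve^{5/4}$.
\end{itemize}
After division by $\ve$, these estimates give the second bound in (\ref{est_e}).\\

\noindent
(4) By (\ref{est_e}), for small $\ve$ the map
$(\eta,\psi)\mapsto(\tilde\eta,G\theta)$ takes $\mathcal B$ to itself and is a
contraction with constant $C\ve^{1/4}$. For fixed $(\eta,\psi)$ it is continuous
in $t$, because translations act strongly continuously on $L^4$. Its fixed point
thus depends continuously on $t$. This fixed point solves (\ref{system_e}) as soon
as $\Pi\theta=0$. By (\ref{theta_e}) and (\ref{est_e}),
$$\Pi\theta=\Theta(t)+e_\ve(t),\qquad|e_\ve(t)|\le C\ve^{1/4},$$
where $e_\ve$ is continuous. By Lemma~\ref{petri_lmm}, $\Theta$ restricts to a
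local diffeomorphism on some affine subspace through $t_0$. Brouwer's theorem,
applied on a ball in this subspace to $t\mapsto\Theta^{-1}(-e_\ve(t))$, yields a
zero $t_\ve=t_0+O(\ve^{1/4})$. Let $u_\ve$ be the corresponding map. Shrinking its
part in $B$ to the point $p$ shows that it represents $\sum[w_i]$.\\

\noindent
(5) At the fixed point, $\psi=G\theta$ converges uniformly to $G\theta_{t_0}$.
The smooth function $f-\sum\beta_ia_i/z_i$ has $\dbar$-derivative $\theta_{t_0}$,
so it differs from $G\theta_{t_0}$ by a constant. Moreover,
$\|\eta_i\|_{L^4}\le C\ve$, and so
$|W_i-w_{b_i}|\le C\ve|\ze_i|^{1/2}$ on $\Delta_r$. Claims (a) and (b) follow.
In the region of (c),
$$|u_\ve-b_i\ze_i|\le C\big(|\ze_i|^2+\ve\big)\qquad\text{and}\qquad
\ve=|\ze_i||y_i|,$$
which proves (c).

\subsection{Singularities of the Maps}

In the next lemma, $f$ is viewed as a map on $\Si-\{p_1,\ldots,p_d\}$.

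\begin{lmm}\label{sing_lmm}
In Proposition~\ref{glue_prp}, assume that $w_i^{-1}(p)=\{0\}$ for all $i$. The
following hold for all small $\ve$.\\
(1) If $f$ has an injective point, then $u_\ve$ is simple.\\
(2) If $f$ and all $w_i$ are immersions, then $u_\ve$ is an immersion.\\
(3) Suppose $f$ is a nodal immersion, the $a_i$ are pairwise linearly independent,
and the $w_i$ are embeddings whose images meet pairwise only at $p$. Then $u_\ve$
is a nodal immersion.
\end{lmm}

\pf Let $\ve_k\lra0$, $u_k=u_{\ve_k}$, and $q_k\in\Si$. After passing to a
subsequence, $(q_k)$ is of one of three types.
\begin{itemize}
\item[(G)] $q_k$ converges to a point that is not a pole. Then
$|u_k(q_k)|=O(\ve_k)$, and $\ve_k^{-1}u_k\lra f+c$ near the limit point.
\item[(B)] For some $i$, $\ze_i(q_k)$ converges in $S^2-\{0\}$. Then $u_k(q_k)$
converges to a point other than $p$, and $u_k\lra w_i$ in the coordinate $\ze_i$.
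\item[(N)] For some $i$, both $\lambda_k=\ze_i(q_k)$ and $y_i(q_k)$ tend to $0$.
By (c), $u_k(q_k)=(a_i+o(1))\lambda_k$, where $\ve_k\ll|\lambda_k|\ll1$. Also,
$\lambda_k^{-1}u_k\lra a_i\sigma$ on $\C^*$ in the coordinate
$\sigma=\ze_i/\lambda_k$.
\end{itemize}
In cases (G) and (N), the rescaled maps are holomorphic for rescalings of $J$ that
converge to $\mathrm i$. By Subsection~\ref{not_subs}, the convergence is smooth on
compact sets in all three cases. This proves (2).

Now suppose $q_k\neq q_k'$ and $u_k(q_k)=u_k(q_k')$. The size of the common value
shows that both sequences are of the same type. They cannot converge to the same
point of the same limit map if that map is an immersion there. Taking $q_k$ to be
a fixed injective point of $f$, we obtain (1).

Under the hypotheses of (3), type (B) is excluded. In type (N), the directions
$a_i$ force both sequences to lie in the same neck, with
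$\lambda_k'/\lambda_k\lra1$. So this type is excluded as well. Hence the two
sequences converge to the two preimages of a node of $f$. Smooth convergence
implies that the double point is transverse and that there are no triple points.

\section{Proofs of the Main Theorems}\label{proof_sect}

\subsection{Existence}

{\it Proof of Theorem~\ref{main_thm}:}
(1) We can assume that $0$ is an injective point of $w$. Put $p=w(0)$ and
$a=w'(0)$. For $b$ in a small neighborhood $\mathcal U$ of $a$, the sphere $w_b$ of
Lemma~\ref{W_lmm} is very free and satisfies $w_b^{-1}(p)=\{0\}$. It is an
immersion if $w$ is. After rescaling $\ze$, every vector in $\C^*\cdot\mathcal U$
is the derivative at $0$ of a sphere with these properties in the class $[w]$.

Let $F:\Si\lra\P^n$ be the given immersion. Choose the hyperplane at infinity to
be transverse to $F$ and to miss its finitely many multiple points. The residues
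$a_i$ represent the points $F(p_i)$ of this hyperplane, so they are pairwise
linearly independent. Choose a linear functional $l$ on $\C^n$ with $l(a_i)\ne0$
for all $i$. If $T\in GL_n(\C)$ is close to the map $v\mapsto l(v)a$, then
$Ta_i\in\C^*\cdot\mathcal U$ for all $i$. The map $Tf$ is projectively equivalent
to $f$, and so it is also unobstructed. Proposition~\ref{glue_prp} and
Lemma~\ref{sing_lmm}, applied to $Tf$, give the required map.\\
(2) Suppose $\Si$ is general and $\rho(g,n,d)\ge0$. Then $\Si$ has a $g^n_d$. A
general one defines an embedding if $n\ge3$ and a nodal immersion if $n=2$; see
\cite{EH} and \cite[Chapter V]{ACGH}. The multiplication map in the proof of
Lemma~\ref{petri_lmm} is injective by the Gieseker--Petri theorem \cite{Gi}. Thus
this map is unobstructed.\\
(3) Suppose $d\ge g+2$, and fix $z_*\in\Si$. For a general line bundle $L$ of
degree $d$,
$$H^1\big(\Si;L(-2z)\big)=H^1\big(\Si;L(-z_*-z)\big)=0\qquad\forall z\in\Si.$$
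Indeed, an exception has the form $K_\Si(2z-D)$ or $K_\Si(z_*+z-D)$, with $D$
effective of degree $2g-d\le g-2$. Such bundles form a set of dimension less than
$g$. Therefore $|L|$ defines an immersion into $\P^{d-g}$ with $z_*$ as an
injective point. A general projection to $\P^2\subset\P^n$ retains both properties.
The resulting map is unobstructed, since $H^1(\Si;L)=0$.\\

\noindent
{\it Proof of Theorem~\ref{plane_thm}(1):}
By Corollary~\ref{dense_crl}, the construction above applies to every $J\in\J_2$,
with $w$ of degree one and $F$ nodal. The spheres $w_i$ are embedded and have
distinct tangent lines at $p$. By positivity of intersections, they meet pairwise
only at $p$. Lemma~\ref{sing_lmm}(3) shows that $u_\ve$ is nodal.\\

\noindent
{\it Proof of Corollary~\ref{Pn_crl}:}
The first claim follows from Theorem~\ref{main_thm} and
Corollary~\ref{dense_crl}. Fix $\Si$ and $d$. For a residual set of $J$, the space
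$\M=\M_{\Si,d}(J)$ is a manifold and the evaluation map at two distinct points of
$\Si$ is transverse to the diagonal of $\P^n\times\P^n$. This follows from
\cite[Proposition 3.4.2]{MS} and the Sard--Smale theorem. The non-injective maps
in $\M$ then form the image of a manifold of dimension $\dim\M+4-2n$. If $n\ge3$,
they cannot fill the open set of immersions, which is nonempty for $J\in\J_n^*$.

\subsection{Non-Existence near the Standard Structure}

By a {\it line} we mean a $J$-holomorphic sphere of degree one in $\P^2$. Two
distinct points lie on a unique line, which depends continuously on them
\cite{Gr}. Projections along pencils of lines are known to be quasiconformal on
$J$-holomorphic curves; see \cite{Du}. We need their distortion to be small.

\begin{lmm}\label{pencil_lmm}
For every $\kappa>0$, there is a neighborhood of $J_0$ in $\J_2$ with the
following property. For every $J$ in this neighborhood and every $q\in\P^2$, the
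lines through $q$ are the fibers of a smooth submersion
$\pi_q:\P^2-\{q\}\lra\P^1$ such that
$$|\dbar(\pi_q\circ u)|\le\kappa\,|\partial(\pi_q\circ u)|$$
for every $J$-holomorphic map $u$ that misses $q$.
\end{lmm}

\pf Since $U(3)$ is compact and acts transitively, we can fix $q$. By the Implicit
Function Theorem, the standard pencil through $q$ deforms to a smooth family
$\{\ell_y\}_{y\in\P^1}$ of lines through $q$. This family converges smoothly to
the standard one as $J\lra J_0$.

For a unit vector $Y\in T_y\P^1$, let $\xi_Y$ be the corresponding normal field
along $\ell_y$. It vanishes at $q$. If $J=J_0$, this zero is simple, there are no
others, and $\xi_{\mathrm iY}=J\xi_Y$. By $C^1$-convergence, there is $c_0>0$ such
that, uniformly as $J\lra J_0$,
$$|\xi_Y(x)|\ge c_0\,\mathrm{dist}(x,q),\qquad
|\xi_{\mathrm iY}(x)-J\xi_Y(x)|\le o(1)\,\mathrm{dist}(x,q).$$
Thus the map from the union of the sets $\ell_y-\{q\}$ to $\P^2-\{q\}$ is a local
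diffeomorphism. It is proper, and it is injective because distinct lines meet only
once. So it is a diffeomorphism, and it defines $\pi_q$.

The differential of $\pi_q$ at $x\in\ell_y$ is the complex-linear projection to
the normal space of $\ell_y$, followed by the inverse of $Y\mapsto\xi_Y(x)$. The
second map is complex-linear up to a relative error $o(1)$.

\begin{lmm}\label{abel_lmm}
Fix a flat metric on $\mathrm{Pic}^d(\Si)$. There exist $C,\kappa_0>0$ with the
following property. Suppose $h:\Si\lra\P^1$ is a smooth map of degree $d$ with
$|\dbar h|\le\kappa|\partial h|$, where $\kappa\le\kappa_0$. If $D$ and $D'$ are
the preimages of two regular values, then their classes in $\mathrm{Pic}^d(\Si)$
are at distance at most $C\kappa$.
\end{lmm}

\pf We can assume that the two values are $0$ and $\infty$ and that
$\kappa\le\frac12$. The form $\alpha=dh/h$ lies in $L^{3/2}$ and satisfies
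$d\alpha=2\pi\mathrm i(\delta_D-\delta_{D'})$. Put $v=\log|h|$, so that
$dv=\mathrm{Re}\,\alpha$. Since $|\alpha^{0,1}|\le\kappa|\alpha^{1,0}|$, we have
$|\alpha|\le C|dv|$ and
$$\mathrm{Im}\,\alpha=*dv+\gamma,\qquad\text{where}\quad|\gamma|\le C\kappa|dv|.$$
Thus $d{*}dv=2\pi(\delta_D-\delta_{D'})-d\gamma$. Point masses are uniformly
bounded in $W^{-1,3/2}$, so the elliptic estimate gives
$$\|dv\|_{L^{3/2}}\le C+C\kappa\|dv\|_{L^{3/2}}.$$
For small $\kappa$, it follows that $\|\alpha^{0,1}\|_{L^1}\le C\kappa$.

Let $\Gamma$ be the preimage of a ray from $0$ to $\infty$ that is transverse to
$h$. It is a one-chain with boundary $D'-D$. On its complement, $\alpha=d\log h$.
By Stokes' Theorem, every holomorphic one-form $\omega$ satisfies
$$2\pi\Big|\int_\Gamma\omega\Big|=\Big|\int_\Si\alpha^{0,1}\wedge\omega\Big|
\le C\kappa\sup|\omega|.$$
The integrals over $\Gamma$ represent the Abel--Jacobi image of $D'-D$.

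\begin{prp}\label{non_prp}
Suppose $h^0(\Si;L)\le2$ for every line bundle $L$ of degree $d$. Then for all $J$
in a neighborhood of $J_0$, every $J$-holomorphic map $u:\Si\lra\P^2$ of degree
$d$ has its image in a line.
\end{prp}

\pf (1) For each $L\in\mathrm{Pic}^d(\Si)$, there are points $z\ne z'$ with
$h^0(L(-z-z'))=0$. This condition is open in $(L,z,z')$, and
$\mathrm{Pic}^d(\Si)$ is compact. Hence there is $\delta>0$ with the following
property. For each $L$, there are disjoint nonempty open sets $O,O'\subset\Si$
such that no effective divisor whose class is within $\delta$ of $L$ meets both
$O$ and $O'$. Choose $\kappa\le\kappa_0$ with $C\kappa<\delta$ in
Lemma~\ref{abel_lmm}, and let $J$ be as in Lemma~\ref{pencil_lmm}.\\
(2) Suppose the image of $u$ is not contained in a line. Then $u$ meets each line
in finitely many points, with positive multiplicities that add up to $d$. By
Sard's theorem, some line $\ell_0$ is transverse to $u$. Let $O$ and $O'$
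correspond to the class of the divisor $u^{-1}(\ell_0)$.

Choose a line $\ell_1$ that meets both $u(O)$ and $u(O')$. Then
$\ell_1\ne\ell_0$. By positivity of intersections, all lines near $\ell_1$ also
meet both sets. Pick $q\in\ell_0-u(\Si)$ close to $\ell_0\cap\ell_1$. The line
joining $q$ to a fixed point of $\ell_1-\ell_0$ is close to $\ell_1$. We perturb it
within the pencil through $q$ to a line $\ell$ that is transverse to $u$.

The divisors $u^{-1}(\ell_0)$ and $u^{-1}(\ell)$ are regular fibers of
$\pi_q\circ u$. By Lemmas~\ref{pencil_lmm} and~\ref{abel_lmm}, their classes are
within $\delta$ of each other. But $u^{-1}(\ell)$ meets both $O$ and $O'$, which
contradicts (1).\\

\noindent
{\it Proof of Theorem~\ref{plane_thm}(2):}
If $3d<2g+6$, a general $\Si$ has no $g^2_d$ by \cite{GH}, so
Proposition~\ref{non_prp} applies. A map from a surface of positive genus into a
line is not simple.

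\subsection{The Remaining Degrees}

{\it Proof of Theorem~\ref{plane_thm}(3):}
(1) If $(d-1)(d-2)<2g$, the adjunction inequality excludes simple maps for all $J$.
If $3d<2g-2$, the index $2(3d-2g+2)$ is negative. In this case, $\M_{\Si,d}(J)$ is
empty for a residual set of $J$ by \cite[Theorem 3.1.6]{MS}.\\
(2) Suppose neither inequality holds. By Severi's theorem, there is an irreducible
nodal plane curve of degree $d$ and geometric genus $g$. Let $F:\Si'\lra\P^2$ be
its normalization. Choose an orientation-preserving diffeomorphism
$\varphi:\Si\lra\Si'$ that is holomorphic near the points lying over the nodes,
and put $u=F\circ\varphi$.

Along $u(\Si)$, define $J$ to be the complex structure of $\Si$ on the tangent
lines and $J_0$ on their orthogonal complements. This structure is compatible with
the Fubini--Study form and equals $J_0$ near the nodes. It therefore extends to an
element of $\J_2$ for which $u$ is holomorphic. By Lemma~\ref{reg_lmm}(a), we can
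assume that $u$ is regular. By the Implicit Function Theorem, $u$ then deforms to
a nodal $J'$-holomorphic immersion of $\Si$ for every $J'$ near $J$.

\end{document}
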